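# A short proof that shortest maximal green sequences in type A have length n + t

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cormier, Dillery, Resh, Serhiyenko and Whelan proved that a quiver of mutation type A with $n$ vertices and $t$ 3-cycles has shortest maximal green sequences of length $n+t$. We give a short, elementary proof. We show that the flip distance from a triangulated polygon to its rotation is $n+t$, and that every shortest flip path is automatically green. The only result we quote is the standard correspondence between quivers of type A and triangulations.

## 1. Introduction

Let $Q$ be a quiver without loops or 2-cycles. *Mutation* at a vertex $k$ adds an arrow $i\to j$ for every path $i\to k\to j$, reverses the arrows at $k$, and cancels 2-cycles. The *framed quiver* $\hat Q$ has an extra frozen vertex $i'$ and an arrow $i\to i'$ for every vertex $i$ of $Q$. Frozen vertices are never mutated.

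In a quiver obtained from $\hat Q$ by mutations, a non-frozen vertex is *green* if it receives no arrow from a frozen vertex. It is *red* if it sends no arrow to a frozen vertex. A *reddening sequence* is a sequence of mutations of $\hat Q$ after which all non-frozen vertices are red. It is a *maximal green sequence* if every mutation is at a green vertex.

**Theorem.** *Let $Q$ be mutation equivalent to an orientation of the Dynkin diagram $A_n$, and let $t$ be the number of 3-cycles of $Q$. Then the minimal length of a maximal green sequence of $Q$ is $n+t$.*

*Moreover, every reddening sequence has length at least $n+t$, and every reddening sequence of length $n+t$ is a maximal green sequence.*

### Previous proofs

The first assertion is the main theorem of Cormier, Dillery, Resh, Serhiyenko and Whelan [3]. Their upper bound [3, §§4–6] combines separate procedures for fans, zigzags and configurations of 3-cycles, and follows the colours through each procedure. Their lower bound uses the fact that a maximal green sequence rotates the associated triangulation. This fact is due to Brüstle and Qiu [2], and is derived in [3] from $\tau$-tilting theory.

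The shortest other route I know combines later general theorems.

- For the lower bound, Garver, McConville and Serhiyenko [6] restrict maximal green sequences to full subquivers. They use this to treat type A branches of more general quivers, and types $D$ and $\tilde A$. The restriction theorem is essentially Muller's [10] (see [6, Theorem 3.3]), and is proved with scattering diagrams.
- For the upper bound, one can combine the direct sum theorem of Garver and Musiker [7, Theorem 3.12] with the theorem of Lawson and Mills on attaching a cycle [9, Theorem 2.17]. The latter uses the rotation lemma of [1].

Guo, Duan and Luo [8] give a further construction of sequences of minimal length.

### What is new

The contribution of this note is the proof. Its main point is that **minimality forces greenness**. A single count finds $n+t$ distinct flips in any path from a triangulation to its rotation, and each of these flips is green for a local reason. So the argument for the lower bound also certifies the construction. The construction can then ignore colours, and it reduces to a three-row table.

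We use no representation theory, scattering diagrams, general sign-coherence theorem, or gluing theorem for green sequences. The assertions about reddening sequences come at no extra cost; I have not seen them stated before.

Three ingredients are borrowed, and all are proved here. The crossing used in Lemma 1 is the observation behind [3, Lemma 7.1]. The three cases in Lemma 2 are the polygon versions of removing a source, a sink or a pendant 3-cycle, as in [3, 7, 9]. The numbers $c_e$ in Section 5 are shear coordinates, as in Fomin and Thurston [5].

## 2. Three lemmas and the proof of the theorem

Let $P$ be a convex polygon with $N=n+3\ge4$ vertices, labelled clockwise by $\mathbb Z/N$. A *triangulation* is a set of $n$ pairwise noncrossing diagonals. Each of them is a diagonal of the quadrilateral formed by its two adjacent triangles. A *flip* replaces it by the other diagonal of that quadrilateral. A polygon inscribed in $P$ is *inner* if all its sides are diagonals of $P$.

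The quiver $Q_U$ of a triangulation $U$ has vertex set $U$. Each triangle with clockwise vertices $p,q,r$ contributes the arrows
$$pq\to pr\to qr\to pq,$$
where arrows involving a side of $P$ are omitted.

We use the standard fact that flipping a diagonal mutates $Q_U$ at that diagonal, and that the quivers of mutation type $A_n$ are exactly the quivers $Q_U$ [4]. Since the dual graph of a triangulation is a tree, the 3-cycles of $Q_U$ correspond to the inner triangles of $U$.

Fix $T$ with $Q=Q_T$. Then $T$ has $t$ inner triangles, and mutation sequences of $\hat Q$ are the same as flip paths starting at $T$. Call a flip *green* if it is a mutation at a green vertex. For a diagonal $d=xy$, put $d^+=(x+1,y+1)$, and put $T^+=\{d^+:d\in T\}$.

**Lemma 1.** *Every flip path from $T$ to $T^+$ contains $n$ flips that create a diagonal of $T^+$, and $t$ other flips that remove a diagonal of $T$.*

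**Lemma 2.** *There is a flip path of length $n+t$ from $T$ to $T^+$.*

**Lemma 3.** *Consider any flip path starting at $T$.*

*(a) A flip that removes a diagonal of $T$, or creates a diagonal of $T^+$, is green.*

*(b) The path is a reddening sequence if and only if it ends at $T^+$.*

**Proof of the Theorem.** By Lemma 3(b), the reddening sequences are the flip paths from $T$ to $T^+$. By Lemmas 1 and 2, their minimal length is $n+t$. A path of this length contains only the flips listed in Lemma 1, and these are green by Lemma 3(a). ∎

## 3. Proof of Lemma 1

Every diagonal $d$ crosses $d^+$, so $T\cap T^+=\varnothing$. Hence each of the $n$ diagonals of $T^+$ is created at some time, and each diagonal of $T$ is removed at some time.

At any moment, the diagonals of $T$ that have never been flipped cut $P$ into *cells*. There are $t$ inner cells at the start and none at the end. A flip either leaves the cells unchanged or merges two of them, and the merged cell is inner exactly when both parts were. So exactly $t$ flips remove a side of an inner cell. It remains to show that none of these flips creates a diagonal of $T^+$.

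Suppose the side $ab$ of an inner cell $C$ is flipped to $vw$. One endpoint, say $v$, is a vertex of $C$ other than $a$ and $b$. The other endpoint $w$ lies beyond $ab$. Let $u$ be the vertex of $C$ preceding $v$ in clockwise order. Interchanging $a$ and $b$ if necessary, we can lift the labels to integers with
$$a<w<b\le u<v<a+N.$$
Since $C$ is inner, $uv$ is a diagonal of $T$, so $u<v-1$. Therefore
$$w-1<u<v-1<v<w-1+N.$$
Thus $(v-1,w-1)$ crosses $uv$, and so it is not in $T$. Hence $vw\notin T^+$. ∎

## 4. Proof of Lemma 2

We use induction on $n$. For $n=1$, one flip suffices.

Let $n\ge2$. Choose a diagonal $(x,x+m)\in T$ with $m\ge3$ as small as possible; one exists because $N\ge5$. Relabel so that $x=0$. By minimality, the triangle $(0,j,m)$ of $T$ with $0<j<m$ has $j\le2$ and $m-j\le2$. So the set $D$ of diagonals of $T$ strictly inside the polygon $0,1,\dots,m$ is one of the three sets in the table.

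| $m$ | $D$ | opening flips | closing flip | $D^+$ |
|---|---|---|---|---|
| 3 | $\{02\}$ | $02\mapsto13$ | none | $\{13\}$ |
| 3 | $\{13\}$ | none | $13\mapsto24$ | $\{24\}$ |
| 4 | $\{02,24\}$ | $02\mapsto14$, then $24\mapsto13$ | $14\mapsto35$ | $\{13,35\}$ |

The set $S=T\setminus D$ triangulates the smaller polygon $P'$ with vertices $0,1,m,m+1,\dots,N-1$. The rotations of $P'$ and $P$ agree at every vertex of $P'$ except $1$, and no diagonal of $S$ ends at $1$. So $S^+$ has the same meaning in both polygons. Let $\gamma$ be the flip path from $S$ to $S^+$ in $P'$ given by induction.

Starting from $T$, do the following.

1. Perform the opening flips. The triangulation now contains $(1,m)$ and restricts to $S$ on $P'$.
2. Perform $\gamma$ inside $P'$. The triangulation now contains $(0,m)^+=(1,m+1)$, and hence the triangle $(1,m,m+1)$.
3. Perform the closing flip. Its quadrilateral is $1234$ in the second row and $1345$ in the third.

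The result is $S^+\cup D^+=T^+$.

In the first two rows, $T$ has one more diagonal than $S$ and the same inner triangles, and we added one flip to $\gamma$. In the third row, $T$ has two more diagonals and one more inner triangle, namely $024$, and we added three flips. In every case the length is $n+t$. ∎

## 5. Proof of Lemma 3

Write $[p,q)=\{p,p+1,\dots,q-1\}$. Let $U$ be a triangulation reached from $T$ by flips, and let $pr\in U$ have quadrilateral $pqrs$, listed clockwise. For $e\in T$, define
$$
c_e(pr)=\begin{cases}
+1&\text{if $e$ joins $[p,q)$ to $[r,s)$,}\\
-1&\text{if $e$ joins $[q,r)$ to $[s,p)$,}\\
0&\text{otherwise.}
\end{cases}
$$

**Claim.** *In the mutated framed quiver, $c_e(pr)$ is the number of arrows $pr\to e'$ minus the number of arrows $e'\to pr$.*

*Proof.* First let $U=T$. Then $e$ crosses no side of $pqrs$, so it can join two opposite intervals only if it is $pr$ or $qs$. Since $qs\notin T$, we get $c_e(pr)=1$ for $e=pr$, and $c_e(pr)=0$ otherwise. This agrees with $\hat Q$.

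Now flip $pr$ in an arbitrary $U$, and put $c=c_e(pr)$. The arrows of $Q_U$ at $pr$ come from $pq,rs$ and go to $qr,sp$, whenever these are diagonals. So the mutation rule requires that:

- the new diagonal $qs$ gets the value $-c$;
- the values at $pq$ and $rs$ change by $\max(c,0)$;
- the values at $qr$ and $sp$ change by $\min(c,0)$;
- all other values stay the same.

The first and last requirements are clear from the definition of $c_e$.

For the other two, write $e=xy$ and split the vertices of $P$ into the intervals
$$A=\{x+1,\dots,y\},\qquad B=\{y+1,\dots,x\}.$$
Let $\delta_{uv}$ be $1$ if $u$ and $v$ lie in different parts, and $0$ otherwise. Put $\alpha=\delta_{pq}+\delta_{rs}$ and $\beta=\delta_{qr}+\delta_{sp}$. Then
$$2c=\alpha-\beta,\qquad \delta_{pr}+\delta_{qs}=\max(\alpha,\beta).\tag{1}$$
Indeed, $c=1$ means that the four vertices are split as $qr\,|\,sp$, and then $(\alpha,\beta)=(2,0)$. Likewise $c=-1$ means the split $pq\,|\,rs$, and then $(\alpha,\beta)=(0,2)$. In both cases $\delta_{pr}+\delta_{qs}=2$. Otherwise $k\in\{0,1\}$ vertices are split off from the rest, and $\alpha=\beta=\delta_{pr}+\delta_{qs}=k$.

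The flip changes the quadrilateral of $pq$ from $pzqr$ to $pzqs$, for some vertex $z$. By (1), applied to these quadrilaterals and to $pqrs$, the number $2c_e(pq)$ changes by
$$(\delta_{qs}-\delta_{sp})-(\delta_{qr}-\delta_{rp})=\max(\alpha,\beta)-\beta=2\max(c,0).$$
Similarly, the quadrilateral of $qr$ changes from $qz'rp$ to $qz'rs$, so $2c_e(qr)$ changes by
$$(\delta_{rs}-\delta_{sq})-(\delta_{rp}-\delta_{pq})=\alpha-\max(\alpha,\beta)=2\min(c,0).$$
The cases $rs$ and $sp$ follow by interchanging $(p,q)$ with $(r,s)$. This proves the Claim. □

A chord joining $[p,q)$ to $[r,s)$ crosses every chord joining $[q,r)$ to $[s,p)$, so $T$ cannot contain both kinds. By the Claim, therefore:

> If $c_e(pr)=1$ for some $e\in T$, then $pr$ is green. If $c_e(pr)=-1$ for some $e\in T$, then $pr$ is red.

**(a)** Consider the flip $pr\mapsto qs$. If $pr\in T$, take $e=pr$. If $qs\in T^+$, take $e=(q-1,s-1)$. In both cases $e\in T$ and $c_e(pr)=1$, so the flip is green.

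**(b)** If $U=T^+$ and $pr\in U$, then $e=(r-1,p-1)$ lies in $T$ and $c_e(pr)=-1$. So every diagonal of $T^+$ is red.

Conversely, suppose every diagonal of $U$ is red. Let $e=xy\in T$, with $A$ and $B$ as above. Walk straight from the midpoint of the side $(x,x+1)$ to the midpoint of the side $(y,y+1)$. List these two sides and the diagonals of $U$ crossed between them, in order. Each has one end in $A$ and one in $B$. The list starts with $(x+1,x)$ and ends with $(y,y+1)$.

Consecutive entries bound a triangle. So at each step either the $A$-end moves clockwise or the $B$-end moves counterclockwise. An $A$-move followed immediately by a $B$-move would give three entries $(q,p),(r,p),(r,s)$. Then $c_e(pr)=1$, which is impossible because $pr$ is red.

Hence all $B$-moves come before all $A$-moves, and the list contains $(x+1,y+1)=e^+$. This shows $T^+\subseteq U$. Both sets have $n$ elements, so $U=T^+$. ∎
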